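# Non-steady growth of a gas bubble with Sievert's or Henry's solubility law: an explicit growth law with a uniform error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diffusion growth of a gas bubble in a supersaturated solution without assuming that the flux is steady. Laplace pressure and the flow of the liquid are retained, and both Sievert's and Henry's laws are covered. We obtain an explicit algebraic growth law and prove that the true growth rate is never below it. For a bubble starting from at least twice the critical radius, the true growth time lies between 3/4 and 1 times the predicted time. This holds at every radius and for every supersaturation, solubility and surface tension. The law becomes exact in the steady limit and in the limit of a thin diffusion layer. As consequences, we determine the error of the steady approximation to within a factor of two, and show that at high solubility the linear stage of the steady theory is replaced by an exponential one. The results are applied to water vapor bubbles in magma.

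## 1. Introduction

The growth law of a single gas bubble is a basic input to the kinetics of degassing in foams, glass melts and magmas. Nucleation requires a large pressure drop. A newly formed bubble is therefore dominated by Laplace pressure, and it may also grow too fast for the diffusion flux to be steady. This paper treats the two effects together.

Each effect is well understood separately. Epstein and Plesset [1] included Laplace pressure for Henry's law, using the concentration field around a sphere of fixed radius. Gor and Kuchma [2] derived the steady-flux equation for Sievert's law and solved it approximately at high supersaturation; see also [3]. They found that the steady approximation fails for magma, the system that motivated their work. Without Laplace pressure, the non-steady problem has Scriven's self-similar solution [4, 5], and the thin-layer limit goes back to Plesset and Zwick [6]. Kuchma, Gor and Kuni [7] posed the combined problem explicitly: to describe non-steady growth with Laplace pressure at high supersaturation, starting from twice the critical radius.

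The combined problem has been treated numerically by Cable and Frade [8], and by an integral method by Rosner and Epstein [9]. Chernov and co-workers [10, 11] constructed solutions based on a quasi-stationary state. Kuchma and Shchekin [12] gave an analytical description for multicomponent bubbles. These last works also include viscosity, which we do not. To our knowledge, none of the approximate growth laws has a proven error bound valid throughout the growth.

We will obtain such a law. We take the Epstein–Plesset profile and choose its width so that the gas missing from the solution equals the gas gained by the bubble. Closing a trial profile by a mass balance is the classical integral method [9]. Our new step is to prove that the exact profile crosses this particular trial profile at most once. That fact bounds the growth time from above and, through an exact identity, also from below.

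Sections 2 and 3 formulate the problem. Section 4 establishes the crossing property, and Section 5 derives the main theorem. Section 6 gives the error of the steady approximation, and Section 7 treats strongly non-steady growth and magma. Existence and uniqueness are proved in the Appendix.

## 2. Equilibrium concentration, critical bubble and initial condition

We use the physical assumptions of [2], except for steadiness. The solution is dilute and isothermal, the solvent is non-volatile, and the gas is ideal. The bubble is in mechanical equilibrium with the liquid, and its surface is in chemical equilibrium with the solution.

Let $\Pi$ be the external pressure and $n_0$ the initial concentration of dissolved gas. Let $n_\infty$ be the equilibrium concentration at pressure $\Pi$, and put $n_g=\Pi/kT$. The supersaturation is $\zeta=(n_0-n_\infty)/n_\infty>0$ and the solubility is $s=n_\infty/n_g$. For surface tension $\sigma>0$, write

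$$A=s\zeta,\qquad \ell=2\sigma/\Pi,\qquad R_\sigma=2\ell/3 .$$

The pressure in a bubble of radius $R$ is $\Pi(1+\ell/R)$, and the concentration at its surface is $n_R=n_\infty(1+\ell/R)^m$. Sievert's law has $m=1/2$ and Henry's law has $m=1$. We allow any $m\in[1/2,1]$. The driving force of growth is

$$a(R)=\frac{n_0-n_R}{n_g}=s\left[\zeta+1-\left(1+\frac{\ell}{R}\right)^m\right].\tag{1}$$

It increases with $R$, tends to $A$, and vanishes at the critical radius $R_c=\ell/[(\zeta+1)^{1/m}-1]$.

At $t=0$ the solution is uniform and the bubble has radius $R_i>R_c$. The choice made in [2, 7] is $R_i=2R_c$. The bubble contains $4\pi n_gG(R)$ molecules and has gained $4\pi n_gM(R)$ since $t=0$, where

$$G(R)=\frac{R^3+\ell R^2}{3},\qquad M(R)=G(R)-G(R_i),\qquad G'(R)=R(R+R_\sigma).\tag{2}$$

We need some elementary estimates. The function $R^{3/2}a'(R)=sm\ell R^{1/2-m}(R+\ell)^{m-1}$ is nonincreasing. Integrating $a'$ over $(R_c,R)$ and over $(R,\infty)$ gives $a\ge2Ra'(\sqrt{R/R_c}-1)$ and $A-a\le2Ra'$. Hence

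$$\frac{Ra'}{a}\le\frac{1}{2(\sqrt{R/R_c}-1)},\qquad 1-\frac aA\le\sqrt{\frac{R_c}{R}}.\tag{3}$$

For $R>R_i$ define

$$\rho=\frac{d\ln R}{d\ln M}=\frac{M}{RG'},\qquad \alpha=\frac{d\ln a}{d\ln M}=\rho\,\frac{Ra'}{a},\qquad p=\frac R{R_i}.\tag{4}$$

Since $G'/R$ increases and $G'/R^2$ decreases,

$$\tfrac13(1-p^{-3})\le\rho\le\tfrac12(1-p^{-2}).\tag{5}$$

Equation (3) gives $\alpha\le\rho/\ln p$, and (5) gives $\rho/(1-\rho)\le\tanh(\ln p)\le\ln p$. If $R_i\ge2R_c$, the same two equations give $\alpha\le(1-p^{-2})/[4(\sqrt{2p}-1)]$. The arithmetic–geometric mean inequality shows that $p^{-2}+\sqrt{2p}\ge5\cdot2^{-6/5}>2$. Therefore

$$\alpha\le1-\rho\ \text{ always},\qquad \alpha\le\tfrac14\ \text{ if }R_i\ge2R_c.\tag{6}$$

## 3. Bubble dynamics equations

The growing bubble pushes the incompressible liquid outward. With diffusion coefficient $D$, the concentration $n(r,t)$ and the radius obey

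$$n_t+\frac{R^2\dot R}{r^2}\,n_r=\frac{D}{r^2}(r^2n_r)_r,\qquad n_gG'(R)\dot R=DR^2\,\partial_rn\big|_{r=R},\tag{7}$$

with $n=n_R$ at the surface and $n\to n_0$ at infinity.

Following [6], we use the volume coordinate $v=(r^3-R^3)/3$, which is constant for each liquid particle. Define the depletion $u=(n_0-n)/n_g$ and its integral $W(v,t)=\int_v^\infty u\,dv'$. Then $u_t=D(r^4u_v)_v$, and the problem becomes

$$\begin{gathered}W_t=Dr^4W_{vv},\qquad r=(R(t)^3+3v)^{1/3},\qquad W(v,0)=0,\\ -W_v(0,t)=a(R(t)),\qquad W(0,t)=M(R(t)).\end{gathered}\tag{8}$$

By a *solution* we mean a pair of continuous functions $R>0$ and $W$ satisfying (8), with two further properties. For $t>0$, the derivatives $W_t,W_v,W_{vv}$ are continuous up to $v=0$. The functions $W$ and $W_v$ decay faster than any power of $v$, uniformly on bounded time intervals.

The steady approximation replaces $u$ by $aR/r$. It gives the growth rate and growth time

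$$V_{\rm st}(R)=\frac{Da(R)}{R+R_\sigma},\qquad t_{\rm st}(R)=\int_{R_i}^R\frac{dR'}{V_{\rm st}(R')}.\tag{9}$$

For $m=1/2$ this is the dynamics equation of [2].

In Section 4, in the derivations of Section 5 and in the Appendix, we rescale time so that $D=1$.

## 4. Shape of the diffusion cloud

If the radius is held fixed, $ru$ obeys the one-dimensional heat equation in $y=r-R$. A unit surface depletion maintained for a time $\tau$ then produces the Epstein–Plesset profile

$$E(v;R,\tau)=\frac Rr\,\operatorname{erfc}\eta,\qquad \eta=\frac{r-R}{2\sqrt\tau},\qquad r=(R^3+3v)^{1/3}.\tag{10}$$

For $v>0$, it increases from $0$ to $R/r$ as $\tau$ runs from $0$ to $\infty$.

We say that a function $g$ on $(0,\infty)$ has *type* $(-,+)$ if there are no points $v_1<v_2$ with $g(v_1)>0>g(v_2)$. Equivalently, $g\le0$ before some point of $[0,\infty]$ and $g\ge0$ after it. This property survives pointwise limits and multiplication by positive functions.

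We will show that $u-aE$ has this type for every $\tau$. Two lemmas are needed. The first is a case of the classical variation-diminishing property of the heat equation [13].

**Lemma 1.** *Let $g$ solve $g_t=g_{yy}$ on $y>0$, with at most linear growth and with constant boundary value $-c\le0$. If the initial value $g_0$ has type $(-,+)$, so does $g(\cdot,t)$ for all $t>0$.*

*Proof.* We have

$$g(y,t)=-c\operatorname{erfc}\frac{y}{2\sqrt t}+\frac{e^{-y^2/4t}}{\sqrt{\pi t}}\int_0^\infty e^{-y'^2/4t}\sinh\frac{yy'}{2t}\;g_0(y')\,dy'.$$

Let $y_0$ be the point where $g_0$ changes sign. If $y_0=\infty$, then $g\le0$. Otherwise divide $g$ by $e^{-y^2/4t}\sinh(yy_0/2t)$, or by $ye^{-y^2/4t}$ if $y_0=0$.

The ratio $\sinh(yy'/2t)/\sinh(yy_0/2t)$ increases in $y$ when $y'>y_0$ and decreases when $y'<y_0$. Likewise $\sinh(yy'/2t)/y$ increases. So the integral term becomes nondecreasing in $y$. The first term does too, because $e^{\eta^2}\operatorname{erfc}\eta$ decreases. A nondecreasing function has type $(-,+)$. ∎

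The second lemma controls the stretching of the cloud by the expanding bubble.

**Lemma 2.** *The ratio $E_R/E_\tau$, with derivatives taken at fixed $v$, is a decreasing function of $v$.*

*Proof.* Put $x=r/R$. At fixed $v$ we have $\partial r/\partial R=x^{-2}$, so

$$E_R=\frac{1-x^{-3}}{Rx}\operatorname{erfc}\eta+\frac{(1-x^{-2})e^{-\eta^2}}{x\sqrt{\pi\tau}},\qquad E_\tau=\frac{R(x-1)e^{-\eta^2}}{2\sqrt\pi\,x\,\tau^{3/2}}.$$

Therefore

$$\frac{E_R}{E_\tau}=\frac{2\sqrt\pi\,\tau^{3/2}}{R^2}\left(\frac1x+\frac1{x^2}+\frac1{x^3}\right)e^{\eta^2}\operatorname{erfc}\eta+\frac{2\tau}R\left(\frac1x+\frac1{x^2}\right).$$

Both terms decrease in $v$. ∎

We now separate diffusion from stretching. Choose a time step $h$ and put $R_0=R_i$. On the interval $(jh,(j+1)h]$, let $u$ diffuse with the radius frozen at $R_j$ and with surface value $a(R_j)$. At the end of the step, define $R_{j+1}$ by $M(R_{j+1})=\int_0^\infty u\,dv$, and keep $u$ unchanged as a function of $v$. The Appendix shows that, along a sequence $h\to0$, this process converges to the unique solution of (8).

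In this process $u$ is nonincreasing in $v$ and $R_{j+1}\ge R_j$. To see this by induction, note that $0\le u\le a(R_j)$ during step $j$, by the maximum principle. Lemma 1, applied to $r(c-u)$ for each $0<c\le a(R_j)$, shows that $u$ stays nonincreasing. The flux into the bubble is nonnegative, so $\int u\,dv$ does not decrease.

Fix a final time, and let $a_*$ be the last, and hence largest, surface value used up to that time. Call $u$ *admissible for the radius $R$* if

- $0\le u\le a_*R/r$, and
- $u-a_*E(\cdot;R,\tau)$ has type $(-,+)$ for every $\tau>0$.

The initial profile $u=0$ is admissible. We check that both parts of a step preserve admissibility.

*Diffusion at fixed radius.* The bound $0\le ru\le a_*R$ persists by the maximum principle. Let $\theta$ be the time elapsed in the step, and consider

$$r\,[\,u-a_*E(\cdot;R,\tau-\theta+\theta')\,]$$

as a function of the running time $\theta'\le\theta$. It solves the heat equation with a constant nonpositive boundary value. If $\tau>\theta$, it has type $(-,+)$ at $\theta'=0$ by assumption. If $\tau\le\theta$, we start at $\theta'=\theta-\tau$, when it equals $ru\ge0$. In both cases Lemma 1 gives the required type at $\theta'=\theta$.

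*Increase of the radius from $R'$ to $R''$.* The upper bound persists because $R/r$ increases with $R$ at fixed $v$. Suppose that $u(v_1)>a_*E(v_1;R'',\tau)$, and let $v_2>v_1$. The bound on $u$ for the radius $R'$ shows that $E(v_1;R'',\tau)<R/r$ at $v_1$ for every $R\in[R',R'']$. Hence there is a smooth function $\vartheta(R)$ on this interval with

$$E(v_1;R,\vartheta(R))=E(v_1;R'',\tau),\qquad \vartheta(R'')=\tau .$$

Its derivative is $-(E_R/E_\tau)(v_1)$. By Lemma 2,

$$\frac{d}{dR}E(v_2;R,\vartheta(R))=E_\tau(v_2)\left[\frac{E_R}{E_\tau}(v_2)-\frac{E_R}{E_\tau}(v_1)\right]\le0 .$$

Since $u(v_1)>a_*E(v_1;R',\vartheta(R'))$, admissibility for $R'$ gives

$$u(v_2)\ge a_*E(v_2;R',\vartheta(R'))\ge a_*E(v_2;R'',\tau).$$

Thus $u$ is admissible for $R''$.

As $h\to0$, the value $a_*$ tends to $a(R)$ at the final time. We have proved the following.

**Proposition.** *For the solution of (8), $R(t)$ is nondecreasing. For all $t,\tau>0$, the function $u(\cdot,t)-a(R(t))E(\cdot;R(t),\tau)$ has type $(-,+)$.*

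## 5. Time dependence of the bubble radius

For $t>0$ we have $M>0$, since $u\ge0$ and $u(0,t)>0$. Choose $\tau=\tau(R)$ so that the profile $aE$ has the same integral as $u$:

$$M=a\int_0^\infty E\,dv=a\left(2R^2\sqrt{\tau/\pi}+R\tau\right).\tag{11}$$

Put $z=\sqrt{\pi\tau}/R$ and $w=1/(1+z)$. Equation (11) says that $(1+z)^2=1+\pi M/(aR^3)$, so

$$w(R)=\left[1+\frac{\pi\left(R^3-R_i^3+\ell(R^2-R_i^2)\right)}{3a(R)R^3}\right]^{-1/2}.\tag{12}$$

The difference $u-aE$ has type $(-,+)$, has zero integral, and vanishes at $v=0$. Its slope at $v=0$ cannot be positive, since the difference would then be nonnegative everywhere and have a positive integral. Its integral over $(v,\infty)$ is nonnegative for every $v$. Hence

$$-R^4u_v(0,t)\ge aR\left(1+\frac1z\right)=\frac{aR}{1-w},\qquad W(v,t)\ge a\int_v^\infty E\,dv'.\tag{13}$$

**Upper bound on the growth time.** The left side of the first inequality is $G'\dot R$. Therefore $\dot R\ge V(R)$, where

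$$V(R)=\frac{V_{\rm st}(R)}{1-w(R)},\qquad t_+(R)=\int_{R_i}^R\frac{dR'}{V(R')}.\tag{14}$$

In particular, $R$ increases strictly and without bound. The time $t(R)$ needed to reach the radius $R$ satisfies $t(R)\le t_+(R)$.

**Lower bound on the growth time.** Define

$$\begin{aligned}K&=\int_0^\infty\frac{W}{r^4}\,dv=\int_0^\infty u\left(\frac1R-\frac1r\right)dv,\\ J&=4R^2\int_0^\infty\frac{W}{r^7}\,dv=R^2\int_0^\infty u\left(\frac1{R^4}-\frac1{r^4}\right)dv .\end{aligned}$$

Equation (8) gives $\dot K=\int_0^\infty W_{vv}\,dv-J\dot R=a-J\dot R$. Divide by $a$ and integrate by parts, using $K=0$ at $t=0$. This gives the exact identity

$$t(R)=\frac Ka+\int_{R_i}^R\left(\frac{Ka'}{a^2}+\frac Ja\right)dR'.\tag{15}$$

Here $W$ enters only with nonnegative weights. By the second inequality in (13), replacing $u$ by $aE$ gives a lower bound. For $K$ we find

$$K\ge a\int_R^\infty(r-R)\operatorname{erfc}\eta\,dr=a\tau .$$

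For $J$, an integration by parts with $x=r/R$ gives

$$J\ge a\int_R^\infty(x-x^{-3})\operatorname{erfc}\eta\,dr=\frac{a}{2\sqrt{\pi\tau}}\,R\int_R^\infty\left(x-\frac1x\right)^2e^{-\eta^2}dr=\frac{a\tau}R\left\langle\left(1+\frac1x\right)^2\right\rangle .$$

The average is taken with the normalized weight proportional to $(x-1)^2e^{-\eta^2}$ on $x>1$. For this weight,

$$\langle x\rangle=1+\frac{4z}\pi\le1+\frac{4z}3=\frac{4-w}{3w}.$$

The function $(1+1/x)^2$ is convex and decreasing. Jensen's inequality and (15) therefore give

$$t(R)\ge t_-(R)=\tau(R)+\int_{R_i}^R\tau\left[d\ln a+\left(\frac{4+2w}{4-w}\right)^2d\ln R'\right].\tag{16}$$

**Distance between the bounds.** Let $Q=aR/(1-w)$, so that $dt_+=dM/Q$. Regard the right side of (11) as a function of $a$, $R$ and $\tau$. Then

$$\partial_\tau M=Q,\qquad M=Q\tau(1+w),\qquad R\,\partial_RM=Q\tau(1+3w).$$

It follows that

$$dt_+=\tau(1+w)\,d\ln M=d\tau+\tau\left[(1+w)\,d\ln a+(1+3w)\,d\ln R\right].$$

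Subtracting the differential of (16) and using (4), we get $dt_+-dt_-=\delta\,dt_+$, where

$$\delta=\frac{w\alpha+\gamma\rho}{1+w},\qquad \gamma=1+3w-\left(\frac{4+2w}{4-w}\right)^2=\frac{3w(1-w)(8-w)}{(4-w)^2}.\tag{17}$$

On $[0,1]$ the convex function $(8-w)/(4-w)^2$ lies below its chord $(9+5w)/18$. Thus $\gamma\le w(1-w)(9+5w)/6$, which implies

$$\gamma\le\tfrac16\left(\tfrac94+\tfrac{20}{27}\right)<\tfrac12,\qquad \frac{\gamma}{1+w}\le\tfrac32\,w(1-w).\tag{18}$$

By (6) and (18), $w\alpha+\gamma\rho\le w(1-\rho)+\rho/2\le\max(w,1/2)$, so $\delta\le1/2$.

If $R_i\ge2R_c$, then $\alpha\le1/4$ and $\rho\le1/2$. The first bound in (18) gives $\delta\le(w/4+1/4)/(1+w)=1/4$. The second gives $\delta\le w/4+3w/4=w$.

Restoring $D$, we arrive at the main result.

**Theorem.** *Let $s,\zeta,\sigma,D>0$, $m\in[1/2,1]$ and $R_i>R_c$. Problem (8) has a unique solution for all time, and its radius increases to infinity. With $a$ from (1) and $w$ from (12),*

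$$\dot R\ \ge\ V(R)=\frac{D\,a(R)}{(R+R_\sigma)\,(1-w(R))}\qquad\text{for all }t>0.\tag{19}$$

*With $t_+$ from (14) and $\delta$ from (17), for every $R>R_i$,*

$$\int_{R_i}^R\frac{1-\delta}{V}\,dR'\ \le\ t(R)\ \le\ t_+(R).\tag{20}$$

*Here $0\le\delta\le1/2$. If $R_i\ge2R_c$, then $\delta\le\min(1/4,\,w)$, and in particular*

$$\tfrac34\,t_+(R)\le t(R)\le t_+(R).\tag{21}$$

For $R_i\ge2R_c$, the estimate $t\approx\frac78t_+$ is thus never wrong by more than $t_+/8$.

The bounds (20) are often closer than (21). As $R\to\infty$ we have $\alpha\to0$ and $\rho\to1/3$, so the limit of $\delta$ is at most $w(1-w)/2\le1/8$. The bounds merge in the two limits considered next.

## 6. Conditions for the diffusion flux steadiness

The criterion for steadiness in [2] is $\varepsilon^{1/2}\ll1$, where $\varepsilon=RV_{\rm st}/D=a/(1+R_\sigma/R)$. It was obtained by comparing length scales. The theorem turns it into an error estimate. In terms of $\varepsilon$, Eq. (12) reads

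$$w=\sqrt{\frac{\varepsilon}{\varepsilon+\pi\rho}}.\tag{22}$$

Let $\overline w=t_{\rm st}^{-1}\int_{R_i}^R w\,dt_{\rm st}$ be the average of $w$ along the steady trajectory. We have $dt_+=(1-w)\,dt_{\rm st}$. For $R_i\ge2R_c$ we also have $(1-\delta)(1-w)\ge1-2w$. Substitution in (20) gives the following.

**Corollary 1.** *If $R_i\ge2R_c$, then for every $R>R_i$,*

$$\overline w\ \le\ \frac{t_{\rm st}(R)-t(R)}{t_{\rm st}(R)}\ \le\ 2\,\overline w .\tag{23}$$

The steady theory therefore always overestimates the growth time. Smallness of $\overline w$ is both necessary and sufficient for it to be accurate.

For $R\ge2R_i$, Eq. (5) gives $7/24\le\rho\le1/2$. There $w$ is small exactly when $\varepsilon$ is small, and it is then of order $\varepsilon^{1/2}$. This justifies the criterion of [2] and identifies the order of the error. Near $R=R_i$, the factor $\rho$ is small and $w$ is close to 1. This is the initial transient, which that criterion does not detect.

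As $R\to\infty$, $\overline w$ tends to $(1+\pi/(3A))^{-1/2}$. Even for $A=0.01$, the limiting error of the steady growth time lies between 9% and 20%.

## 7. Strongly non-steady growth and bubbles in magma

We now turn to large $A$, with $R_i\ge2R_c$. Put $R_*=R_i+\ell/A$ and

$$t_L(R)=\frac{\pi}{18DA^2}\left[\frac32R^2+5\ell R+2\ell^2\ln\frac R{R_*}\right].\tag{24}$$

Its derivative is $t_L'=\pi GG'/(2DA^2R^4)$. This is what the thin-layer approximation [6] gives formally for a constant surface concentration. Using $1-w=\pi Mw^2/[(1+w)aR^3]$, we find

$$\frac{t_+'}{t_L'}=\frac MG\left(\frac Aa\right)^2\frac{2w^2}{1+w}.\tag{25}$$

Take $\lambda>1$. For $R\ge\lambda R_*$, Eqs. (2), (3) and (5) give

$$1-\frac MG\le\frac1{\lambda^2},\qquad 1-\frac aA\le\frac1{\sqrt{2\lambda}},\qquad \alpha\le\frac1{4(\sqrt{2\lambda}-1)},$$

and

$$\frac1{w^2}-1\le\frac{\pi(1+\ell/R)}{3a}\le C\left(\frac1A+\frac1\lambda\right).$$

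In this section $C$ denotes absolute constants. Hence, as $A,\lambda\to\infty$, the ratio (25) tends to 1 and $\delta$ tends to 0, uniformly on $R\ge\lambda R_*$.

It remains to bound the time spent at smaller radii. By (3), $a\ge(1-2^{-1/2})A$ throughout the growth. Therefore $t_+(R_*)\le t_{\rm st}(R_*)\le C\ell(R_*+\ell)/(DA^2)$, and the ratio (25) is at most $C$. Consequently

$$t_+(\lambda R_*)\le C\left[t_L(\lambda R_*)+\frac{\ell^2}{DA^2}\right].$$

For fixed $\lambda$, term-by-term comparison in (24) shows that the right side is $o(t_L(R))$ as $R/R_*\to\infty$. Together with (20), this proves the following.

**Corollary 2.** *If $R_i\ge2R_c$, then $t(R)/t_L(R)\to1$ and $t(R)/t_+(R)\to1$ as $A\to\infty$ and $R/R_*\to\infty$, uniformly in all other parameters.*

For $R\gg\ell$, Eq. (24) reduces to the classical law $R^2=12A^2Dt/\pi$. For $R_*\ll R\ll\ell$, the logarithm dominates:

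$$\ln\frac R{R_*}\simeq\frac{4D(s\zeta)^2}{\pi R_\sigma^2}\,t .\tag{26}$$

So the bubble grows exponentially while Laplace pressure dominates. In the same range the steady theory predicts the linear law $R\simeq Ds\zeta\,t/R_\sigma$ [2, 7].

The mechanism is simple. The gas content of the bubble is proportional to $R^2$, so the depleted layer keeps a constant thickness. The flux is then also proportional to $R^2$.

Consider the magma of [2], with Sievert's law, a thousandfold pressure drop and $R_i=2R_c$. The data used there give $s\approx11.6$, $\zeta\approx30.6$, $A\approx355$ and $\ell=999R_c$. Direct substitution in (12) and (19) gives these values.

| $R/R_c$ | 4 | 8 | 16 | 32 | 64 | 128 | 256 | 512 |
|---|---|---|---|---|---|---|---|---|
| $V/V_{\rm st}$ | 3.3 | 5.3 | 9.9 | 19 | 38 | 74 | 134 | 226 |
| $R/V$, in units of $R_c^2/D$ | 4.5 | 4.3 | 4.0 | 3.8 | 3.8 | 4.2 | 5.1 | 7.7 |

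By (19), the first row is a lower bound on the ratio of the true growth rate to the steady one. The second row shows the exponential stage: $R/V$ is nearly constant from $4R_c$ to $128R_c$.

A rough quadrature gives $t_+(512R_c)\approx24R_c^2/D$, and by (21) the true time lies between three quarters of this value and the value itself. The steady time exceeds $1300R_c^2/D$. The steady theory is thus too slow by a factor of more than 50 at this radius.

These figures refer to the model of [2], which assumes mechanical equilibrium. In a real melt, viscosity can slow the early growth considerably [10].

## 8. Conclusions

We obtained an explicit growth law, Eq. (19), for the non-steady problem with Laplace pressure, covering Sievert's and Henry's laws. For $R_i\ge2R_c$, the true growth time is between 3/4 and 1 times the predicted time at all radii and for all parameter values. For any supercritical initial radius, the lower constant is 1/2. This answers the problem posed in [7], with a proven error bound.

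The same estimates determine the error of the steady theory of [2] to within a factor of two. At large $s\zeta$ they give an asymptotically exact law that contains an exponential stage.

We do not claim that the constants 3/4 and 1/2 are optimal. In the final self-similar regime at intermediate $s\zeta$, our bounds remain up to 1/8 apart, and Scriven's solution [4] is the sharper description there. Extending the bounds to include viscosity and inertia remains open.

## Appendix. Existence and uniqueness

Constants in this appendix may depend on the parameters and on a fixed bounded time interval, but not on $h$.

**A priori bound.** Let $W^h,R^h$ denote the stepwise process of Section 4. Fix $j$ and put $\Phi(v,t)=A\int_v^\infty E(v';R_j,t)\,dv'$. This function is convex in $v$ and solves $\Phi_t=(R_j^3+3v)^{4/3}\Phi_{vv}$.

For $t\le(j+1)h$ we have $R^h\le R_j$. The difference $Z=W^h-\Phi$ therefore satisfies $Z_t\le r^4Z_{vv}$ and $Z_v(0,t)=A-a(R^h)>0$. It vanishes initially and at infinity, so $Z\le0$ by the maximum principle. At $v=0$ this gives

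$$\tfrac13(R_j^3-R_i^3)\le M(R_j)\le A\left(2R_j^2\sqrt{jh/\pi}+R_j\,jh\right).$$

Hence $R^h$ is bounded on bounded time intervals. The inequality $W^h\le\Phi$ also gives uniform Gaussian decay in $r$. The same decay holds for $u^h$, because $u^h(v)\le W^h(v-1)$ for $v\ge1$.

**Convergence.** The functions $W^h$ are convex in $v$, with $|W^h_v|\le A$. Averaging $W^h_t=r^4W^h_{vv}$ over an interval of length $b\le1$ gives, locally in $v$,

$$|W^h(v,t)-W^h(v,t')|\le2Ab+C|t-t'|/b .$$

Thus $W^h$ is uniformly Hölder continuous in $t$ with exponent $1/2$. Along a subsequence, $W^h\to W$ and $R^h\to R$ locally uniformly, and $W(0,t)=M(R(t))$. By convexity, $u^h\to-W_v$ wherever that derivative exists.

The limit is a weak solution of the linear problem

$$W_t=(r^4W_v)_v-4rW_v,\qquad W_v(0,t)=-a(R(t)),$$

with $R\in C^{1/2}$. We apply the standard local estimates for the parabolic Neumann problem [14, Ch. IV, §§5 and 9]. The $L^p$ estimates give $W\in W^{2,1}_p$ locally for $t>0$ and every finite $p$. By embedding, $W(0,\cdot)$ and hence $R$ belong to $C^{(1+\beta)/2}$ for every $\beta<1$. The Schauder estimates then give $W\in C^{2+\beta,1+\beta/2}$ up to $v=0$ for $t>0$.

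So $(W,R)$ is a solution in the sense of Section 3, and $u^h\to u$ at every point with $v,t>0$.

**Uniqueness.** Let $(W_1,R_1)$ be the solution just constructed, and let $(W_2,R_2)$ be any solution. The difference $Z=W_1-W_2$ satisfies

$$Z_t=r_2^4Z_{vv}+(r_1^4-r_2^4)W_{1,vv}.$$

The boundary conditions give $|R_1-R_2|+|Z_v(0,t)|\le C|Z(0,t)|$. Hence $|r_1^4-r_2^4|\le Cr_1|Z(0,t)|$. By convexity of $W_1$,

$$\int_0^\infty r_1|W_{1,vv}|\,dv=R_1a(R_1)+\int_0^\infty u_1r_1^{-2}\,dv\le C .$$

Multiply the equation by $Z$ and integrate by parts twice, using $(r_2^4)_{vv}=4r_2^{-2}\le C$. With $L^2$ norms and some $c>0$, we obtain

$$\tfrac12\frac d{dt}\|Z\|^2+c\|Z_v\|^2\le C\left(\sup_vZ^2+\|Z\|^2\right).$$

Since $\sup_vZ^2\le2\|Z\|\,\|Z_v\|$, it follows that $\frac d{dt}\|Z\|^2\le C\|Z\|^2$. As $Z=0$ initially, $Z\equiv0$ and $R_1=R_2$. ∎
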